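\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\scshape Sharp constants for the intervals on which a sequence has small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a sequence in $[0,1)$ let $D_n(x)$ be the number of its first $n$ terms in $[0,x)$, minus $nx$. Schmidt proved that $D_n(x)$ is bounded for only countably many $x$, and Hal\'asz that it is $o(\log n)$ only on a set of Hausdorff dimension zero. We give sharp quantitative forms of both theorems. The supremum, over all sequences, of the dimension of the set where $\limsup |D_n(x)|/\log n\le c$ is $2c\log\frac{e}{c\log 2}+o(c)$ as $c\to0$. For a fixed integer $w$, the largest possible number of separated points $x$ at which $D_0(x),\dots,D_N(x)$ vary by at most $w$ is asymptotic to $(2\log_2N)^w/w!$. The constant $4$ in Schmidt's theorem on derived sets can be replaced by $2$ and by nothing smaller. Almost every digitally shifted van der Corput sequence is extremal in all three problems.
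\end{abstract}

\section{Introduction and statement of the results}\label{sec1}

Given a sequence $\omega=(x_1,x_2,\ldots)$ in $[0,1)$, put
\[
D_n(x):=\#\{1\le i\le n \mid x_i<x\}-nx \qquad (0\le x\le 1,\ n\ge0).
\]
By a theorem of Schmidt \cite{SchmidtVII} the star discrepancy constant
\[
c^*:=\inf_\omega\ \limsup_{n\to\infty}\ \frac{\sup_x|D_n(x)|}{\log n}
\]
is positive. Larcher \cite{Larcher} proved $c^*>0.0646$, Larcher and Puchhammer \cite{LP} raised this to $0.0656$, and Ostromoukhov \cite{Ostro} showed $c^*<0.223$. The lower bound in \cite{Larcher} is an estimate for the mean over $x$ of the oscillation
\[
\Omega_N(x):=\max_{0\le n\le N}D_n(x)-\min_{0\le n\le N}D_n(x)\ \le\ 2\max_{n\le N}|D_n(x)| .
\]

In the definition of $c^*$ the bad interval may change with $n$. Questions of Erd\H{o}s led to the finer problem of how many \emph{fixed} intervals can have small discrepancy. Schmidt \cite{SchmidtVI} proved that the $d$-th derived set of
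\[
S(\kappa):=\{x \mid |D_n(x)|\le\kappa \text{ for all } n\}
\]
is empty when $d>4\kappa$. Tijdeman and Wagner \cite{TW} proved that $\limsup|D_n(x)|/\log n$ exceeds a positive absolute constant for almost all $x$. Let
\[
s(c):=\sup_\omega\ \dim\Big\{x \ \Big|\ \limsup_{n\to\infty}\frac{|D_n(x)|}{\log n}\le c\Big\},
\]
where $\dim$ is Hausdorff dimension. Then $s(c)=1$ for $c>c^*$, and a theorem of Hal\'asz \cite{Halasz} says that $s(0)=0$.

We do not determine $c^*$, and we do not improve its bounds. Our aim is the other end of this scale, where the best constants and extremal sequences can be found exactly.

\begin{theorem}\label{theo1}
As $c\to0$,
\[
s(c)=2c\log\frac{e}{c\log2}+o(c).
\]
The upper bound also holds for the larger set $\{x\mid \liminf \Omega_N(x)/\log N\le 2c\}$.
\end{theorem}

For the finite version, let $M_N(w)$ be the largest size, over all sequences, of a set of points $x\in[0,1]$ which satisfy $\Omega_N(x)\le w$ and have mutual distances at least $300(w+1)/N$. Some separation of order $1/N$ is needed to make the count finite. Any larger constant may replace $300$.

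\begin{theorem}\label{theo2}
\begin{itemize}
\item[a)] For every fixed real $w>0$ we have $M_N(w)\asymp(\log N)^{\lfloor w\rfloor}$.
\item[b)] For every fixed integer $w\ge1$,
\[
M_N(w)\sim\frac{(2\log_2N)^w}{w!}.
\]
\item[c)] For integers $w=w(N)$ with $\log\log N\le w=o(\log N)$,
\[
M_N(w)=\Big(\frac{(2e+o(1))\log_2N}{w}\Big)^{w}.
\]
\end{itemize}
\end{theorem}

Finally let $X(w):=\{x\mid \Omega_N(x)\le w\text{ for all }N\}$, so that $S(\kappa)\subseteq X(2\kappa)$. We write $X^{(d)}$ for the $d$-th derived set of $X$.

\begin{theorem}\label{theo3}
For every sequence, $X(w)^{(d)}$ is empty if $d>w$. In particular $S(\kappa)^{(d)}$ is empty if $d>2\kappa$. There is a sequence for which $X(w)^{(d)}\ne\emptyset$ whenever $d\le w$, and $S(\kappa)^{(d)}\neq\emptyset$ whenever $d<2\kappa$.
\end{theorem}

Section \ref{sec2} contains the lemmas and Section \ref{sec3} the proofs of the theorems. The comparison of the maxima of the discrepancy function over two separated groups comes from Schmidt \cite{SchmidtVI,SchmidtVII}. Its averaged form is the method of Liardet \cite{Liardet}, used in \cite{TW,Larcher,LP}; we apply it with the roles of $n$ and $x$ exchanged. What gives sharp constants is its use for groups of very unequal size, together with an analysis of near equality. Near equality forces the visits to an interval to be almost periodic, and two nested periodic sets have an integer ratio of densities. This is where the base $2$ comes from. The examples rest on the classical digit estimates for the van der Corput sequence.

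\section{Auxiliary results}\label{sec2}

\begin{defi}
Let $T\in\NN$, $W\ge1$, and let $E\subset\RR$ be finite. A family of functions $u_x:[0,T]\setminus\ZZ\to\RR$, $x\in E$, is called \emph{admissible} if
\begin{itemize}
\item[i)] each $u_x$ is linear between consecutive integers, $|u_x|\le W$, and $\int_0^Tu_x\ge0$;
\item[ii)] there are $y_1,\dots,y_{T-1}\in\RR\setminus E$ such that for all $x<x'$ in $E$
\[
u_{x'}(t)-u_x(t)=c_{x,x'}+\#\{n<t\mid x<y_n<x'\}-t(x'-x)
\]
with a constant $c_{x,x'}$.
\end{itemize}
For $S\subseteq E$ we put
\[
F(S):=\frac1T\int_0^T\max_{x\in S}u_x(t)\,dt,\qquad F(\emptyset):=-\infty .
\]
\end{defi}

The function $F$ increases with $S$ and is nonnegative on nonempty sets. Subfamilies of admissible families are admissible. The reflection $(x,t)\mapsto(-x,T-t)$ preserves admissibility and $F$, so left and right play the same role. Comparing $t\to0$ with $t\to T$ in ii) gives
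\begin{equation}\label{count}
\big|\#\{n\mid x<y_n<x'\}-T(x'-x)\big|\le4W .
\end{equation}
In Lemmas \ref{lem1}--\ref{lem3} an admissible family is given. We write $g(G):=\sqrt{2G}+G$.

\begin{lemma}\label{lem1}
Let $S,S'\subseteq E$ be nonempty, and let their convex hulls be separated by a gap of length $d_0>0$. Let $d$ be the diameter of $S\cup S'$, let $G\ge F(S\cup S')-F(S)$, and put
\[
\eta:=1-\frac{d_0}{d}+\frac{12W}{Td},\qquad f:=\max_{x\in S'}u_x-\max_{x\in S}u_x .
\]
\begin{itemize}
\item[a)] $F(S')\le F(S)-\frac12+\frac\eta2+g(G)$.
\item[b)] If $\eta\le\frac1{25}$, then $F(S\cup S')\ge\min(F(S),F(S'))+\frac2{25}$.
\item[c)] Let $S'$ lie to the right of $S$, and let $F(S')\ge F(S)-\frac12-\xi$ with $\xi\ge0$. For $\rho>0$, the number of $n$ with $y_n$ in the gap and $|f(n^+)|>\rho$ is at most
\[
8W+Td\,\big(\xi+\eta+3g(G)\big)/\rho .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry let $S'$ lie to the right of $S$. Between consecutive integers $f$ is continuous and piecewise linear, with slopes in $[-d,-d_0]$. At an integer $n$, the function $u_x$ jumps by $j_n+1$ if $x>y_n$ and by $j_n$ otherwise, where $j_n$ does not depend on $x$. Hence the jump of $f$ at $n$ lies in $[0,1]$. It is $1$ if $y_n$ lies in the gap, and $0$ if $y_n$ lies outside the convex hull of $S\cup S'$.

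Let $J$ be the set of $n$ with $y_n$ in the gap. By \eqref{count}, $|J|\ge Td_0-4W$. For $n\in J$ put $h_n:=f(n^+)$ and $I_n:=(h_n-1,h_n)\subseteq[-2W,2W]$. Choose a minimal subfamily of the $I_n$ with the same union. It covers no point three times, so it has at most $8W$ members. Removing their indices from $J$ leaves a set $J'$.

A number $v$ which lies in $k\ge1$ of the intervals $I_n$, $n\in J'$, lies in at least $k+1$ of the intervals $I_n$, $n\in J$. As $f$ has no negative jumps, it passes downwards through $v$ at least $k$ times, at speed at most $d$. So, for $t$ uniform in $[0,T]$, the distribution of $f(t)$ is the sum of the measure with density
\[
\frac1{Td}\sum_{n\in J'}\mathbf 1_{I_n}
\]
and another nonnegative measure. The mass $\theta$ of the first measure satisfies $1-\eta\le\theta\le1$.

Write $v_+:=\max(v,0)$ and $\langle a_n\rangle:=\frac1{Td}\sum_{n\in J'}a_n$. Let $G_1$ and $G_2$ be the integrals of $v_+$ against the two measures. Then
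\[
G_1+G_2=\frac1T\int_0^Tf_+=F(S\cup S')-F(S)\le G ,
\]
and $G_1=\langle\psi(h_n)\rangle$ with $\psi(h):=\int_{h-1}^hv_+\,dv$. We have $\psi(h)=h^2/2$ on $[0,1]$ and $\psi(h)=h-\frac12$ for $h\ge1$, so $h_+\le g(\psi(h))$ for all $h$. The Cauchy--Schwarz inequality gives $\langle(h_n)_+\rangle\le g(G_1)$. Moreover
\begin{equation}\label{mean}
F(S')-F(S)=\frac1T\int_0^Tf\le\langle h_n\rangle-\frac\theta2+G_2 .
\end{equation}
Since $g(G_1)+G_2\le g(G)$, this proves a).

For b), name the sets so that $F(S)\le F(S')$ and take $G=F(S\cup S')-F(S)$. Then a) gives $g(G)\ge\frac{12}{25}=g(\frac2{25})$.

Under the assumption of c), inequality \eqref{mean} gives $\langle h_n\rangle\ge-\xi-\frac\eta2-G$. Therefore
\[
\langle|h_n|\rangle=2\langle(h_n)_+\rangle-\langle h_n\rangle\le\xi+\eta+3g(G),
\]
and c) follows from Markov's inequality.
\end{proof}

The next lemma is the main step. If a short set $H$ accounts for nearly all of $F(E)$, then a) is close to equality for at most about one group in each dyadic range of distances on each side of $H$.

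\begin{lemma}\label{lem2}
For every integer $m\ge2$ there are $\xi_m>0$ and $R_m$ with the following property. Let $R\ge R_m$ be an integer, $\lambda\ge W/T$, $\ell:=R\lambda$ and $x_0\in\RR$. Let $H\subseteq E\cap[x_0-500\lambda,x_0+500\lambda]$ be nonempty with $F(E)\le F(H)+\xi_m$. Then each of the two sets
\[
E^\pm:=\{x\in E\mid 2^{-m}\ell\le\pm(x-x_0)\le\ell\}
\]
is a union of
\begin{itemize}
\item[i)] at most $R$ sets $S$ of diameter at most $\lambda$ with $F(S)\le F(H)-\frac12-\xi_m$, and
\item[ii)] at most $m+1$ sets $S$ of diameter at most $500\lambda$ with
\[
F(S)\le F(H)-\frac12+\frac{2^{m+11}}R+g\big(F(E)-F(H)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We treat $E^+$. In this proof $o(1)$ denotes a quantity which, for fixed $m$, tends to zero as $\xi_m\to0$ and $R\to\infty$, uniformly in all other data.

Call $x\in E^+$ \emph{heavy} if it belongs to a set $Q\subseteq E$ of diameter at most $\lambda$ with $F(Q)\ge F(H)-\frac12-\xi_m$. The points which are not heavy split into $R$ sets as in i). We claim that heavy points $x_0+d_1$ and $x_0+d_2$ with $d_2>d_1+500\lambda$ satisfy
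\begin{equation}\label{ratio}
d_2/d_1>2^{m/(m+1)} .
\end{equation}

We may assume $d_2\le2d_1$. Let $Q_1,Q_2$ be the corresponding sets, put $f_i:=\max_{Q_i}u_x-\max_Hu_x$, and let $J_i$ be the set of $n$ with $y_n$ in the gap between $H$ and $Q_i$. Then $J_1\subseteq J_2$. Since $Td_1\ge2^{-m}RW$, inequality \eqref{count} gives $|J_1|=(1+o(1))Td_1$. It also shows that only $o(Td_1)$ of the $y_n$ lie in the convex hull of one of $H,Q_1,Q_2$.

Apply Lemma \ref{lem1} c) to $H$ and $Q_i$, with $G=\xi=\xi_m$. Here $\eta=o(1)$. For a suitable $\rho=o(1)$ we find that $|f_i(n^+)|\le\rho$ for all but $o(Td_1)$ indices $n\in J_i$. Hence there are consecutive elements $n<n'$ of $J_1$ such that the right limits of $f_1$ and $f_2$ at $n$ and at $n'$ are all $o(1)$, and no $y_k$ with $n<k<n'$ lies in one of the three convex hulls. Adding up the jumps and slopes of $f_1$ and $f_2$ on $(n,n']$, we obtain
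\[
1-(1+o(1))\,d_1(n'-n)=o(1),\qquad j-(1+o(1))\,d_2(n'-n)=o(1),
\]
where $j=|J_2\cap(n,n']|$. Thus $d_2/d_1=j+o(1)$, and $j$ is $1$ or $2$.

Suppose $j=1$. For the pair $Q_1,Q_2$ we have $\eta\le\frac{14}{498}<\frac1{25}$, so Lemma \ref{lem1} b) gives
\[
F(Q_1\cup Q_2)\ge F(H)-\tfrac12-\xi_m+\tfrac2{25}.
\]
For the pair $H$, $Q_1\cup Q_2$ we have $\eta=o(1)$, so Lemma \ref{lem1} a) gives $F(Q_1\cup Q_2)\le F(H)-\frac12+o(1)$. This is a contradiction. So $j=2$, and \eqref{ratio} follows.

Cover the heavy points greedily from the left by closed intervals of length $500\lambda$. By \eqref{ratio} at most $m+1$ intervals are used. Let $S$ be the part of $E^+$ in one of them. For the pair $H,S$ we have $d\ge2^{-m-1}\ell$ and $\eta\le1512\lambda/d$, so Lemma \ref{lem1} a) gives the bound in ii).
\end{proof}

We first deduce a bound which is suited to large values of $F$.

\begin{lemma}\label{lem3}
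For every $\eps>0$ there is $\beta_0$ such that the following holds for $\beta\ge\beta_0$. Put
\[
z:=e^{-\beta/2},\qquad \tau:=\frac{(2+\eps)z}{\log2},\qquad R:=\lceil\beta^2\rceil .
\]
If the points of $E$ have mutual distances at least $1/T$ and lie in an interval of length $\ell\ge1/T$, then
\[
|E|\le2RW\,e^{\beta F(E)}\,(T\ell)^\tau .
\]
\end{lemma}

\begin{proof}
Fix an integer $m>1+4/\eps$. Now $o(1)$ refers to $\beta\to\infty$ with $\eps$ fixed. The assertion is trivial if $T\ell<RW$. We use induction on $\lceil\log_2(T\ell)\rceil$, and suppose that it fails for $E$ and $\ell$. Then $\lambda:=\ell/R\ge W/T$. Put $p(S):=|S|/|E|$. If $S\subseteq E$ lies in an interval of length $r\ell$ with $1/R\le r\le\frac12$, the induction hypothesis gives
\begin{equation}\label{ind}
p(S)\le e^{-\beta(F(E)-F(S))}\,r^\tau .
\end{equation}

Split $E$ into $R$ cells of diameter at most $\lambda$. One cell $Q_0$ has $p(Q_0)\ge1/R$, and so $F(E)-F(Q_0)\le(\log R)/\beta=o(1)$. Choose $x_0\in Q_0$ and put $H:=E\cap[x_0-500\lambda,x_0+500\lambda]$. If a cell $Q$ is not contained in $H$, then Lemma \ref{lem1} a) applies to $Q_0,Q$ with $\eta\le\frac1{25}$ and gives $F(Q)\le F(E)-\frac25$. By \eqref{ind} we get $p(H)\ge1-Re^{-2\beta/5}$. Applying \eqref{ind} to $H$ now yields
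\[
F(E)-F(H)\le e^{-\beta/3}.
\]

So Lemma \ref{lem2} applies. By \eqref{ind}, the sets of type i) have total weight at most $2Rze^{-\beta\xi_m}=o(z)$. A set of type ii) has $F(S)\le F(E)-\frac12+o(1/\beta)$, hence $p(S)\le(1+o(1))z$. Therefore
\[
p(E^+\cup E^-)\le\big(2(m+1)+o(1)\big)z .
\]
The rest of $E$ lies in an interval of length $2^{1-m}\ell$, so \eqref{ind} also gives
\[
p(E^+\cup E^-)\ge1-2^{-(m-1)\tau}=\big((2+\eps)(m-1)+o(1)\big)z .
\]
Since $\eps(m-1)>4$, these bounds contradict each other for large $\beta$.
\end{proof}

Next we consider bounded values of $F$. In Lemmas \ref{lem4}--\ref{lem6} the number $W$ is fixed. Call $E$ \emph{separated} if its mutual distances are at least $300W/T$. For real $\Phi$ and $L$ let $n(\Phi,L)$ be the largest size of a separated set $E$ in an interval of length $2^L/T$ with $F(E)\le\Phi$, over all $T$ and all admissible families. This number is finite, increases in both variables, and vanishes for $\Phi<0$. Asymptotic notation now refers to $L\to\infty$.

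\begin{lemma}\label{lem4}
If $j\ge0$ is an integer and $\Phi_0<(j+1)/2$, then $n(\Phi_0,L)=O(L^j)$.
\end{lemma}

\begin{proof}
Choose $\xi>0$ so small that $\Phi_1:=\Phi_0-\frac12+\xi+g(\xi)<j/2$. By induction on $j$ we have $n(\Phi_1,L)=O(L^{j-1})$; for $j=0$ this number is zero. Fix a large integer $R$. Let $\Phi\le\Phi_0$ and $2^L\ge RW$, and let $E$ be as in the definition of $n(\Phi,L)$. Put $\ell:=2^L/T$ and split $E$ into $R$ cells of diameter at most $\ell/R$.

Either every cell has $F\le\Phi-\xi$, or some cell $Q_0$ has $F(Q_0)>\Phi-\xi$. In the second case choose $x_0\in Q_0$. If $R$ was taken large enough, Lemma \ref{lem1} a) shows that every cell with a point at distance more than $\ell/4$ from $x_0$ has $F\le\Phi_1$. Hence
\[
n(\Phi,L)\le\max\big(R\,n(\Phi-\xi,L),\ n(\Phi,L-1)+R\,n(\Phi_1,L)\big).
\]
Iteration in $L$ gives $n(\Phi,L)\le R\,n(\Phi-\xi,L)+O(L^j)$. Finitely many applications of this inequality make the first argument negative.
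\end{proof}

\begin{lemma}\label{lem5}
Let $j\ge0$ be an integer and $\eps>0$.
\begin{itemize}
\item[a)] There is $\xi>0$ such that $n(\frac j2+\xi,L)\le(1+\eps)(2L)^j/j!$ for all large $L$.
\item[b)] For every $m\ge2$ there are $\xi\in(0,\xi_m/2]$ and $R\ge R_m$ with the following property. In the situation of Lemma \ref{lem2}, let $E$ be separated, let $\ell=2^L/T$ with $L$ large, and let
\[
\tfrac{j+1}2-\xi\le F(H)\le F(E)\le\tfrac{j+1}2+\xi .
\]
Then $|E^\pm|\le(m+1)(1+2\eps)(2L)^j/j!$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lem1} b), applied to two single points, gives $n(\xi,L)\le1$ for $\xi<\frac2{25}$. So a) holds for $j=0$.

Assume a) for $j$, with a number $\xi'$. Choose $\xi\le\xi_m/2$ and $R\ge R_m$ such that $\xi+2^{m+11}/R+g(2\xi)\le\xi'$. The sets of type ii) in Lemma \ref{lem2} then have $F\le\frac j2+\xi'$, and a) bounds their sizes. The sets of type i) have $F\le\frac j2-\xi$. They are empty if $j=0$, and otherwise have $O(L^{j-1})$ points by Lemma \ref{lem4}. This proves b) for $j$.

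Now assume b) for $j$ and put $a(L):=n(\frac{j+1}2+\xi,L)$. Split a set $E$ from the definition of $a(L)$ into $R$ cells as before. If every cell has $F\le\frac{j+1}2-\xi$, then $|E|=O(L^j)$ by Lemma \ref{lem4}. Otherwise b) applies with one of the cells as $H$ and with $x_0\in H$. So for large $L$
\[
a(L)\le\max\Big(O(L^j),\ a(L-m+1)+2(m+1)(1+2\eps)\frac{(2L)^j}{j!}\Big).
\]
Summation gives
\[
a(L)\le\frac{m+1}{m-1}\,(1+2\eps+o(1))\,\frac{(2L)^{j+1}}{(j+1)!}.
\]
As $m$ and $\eps$ are arbitrary, a) follows for $j+1$.
\end{proof}

We say that a finite set $E$ \emph{forces} $\phi$ if $F(E)\ge\phi$ for every admissible family on $E$ with sufficiently large $T$.

\begin{lemma}\label{lem6}
Let $X\subseteq\RR$, $x_0\in X^{(d)}$ and $\phi<d/2$. Then every neighbourhood of $x_0$ contains a finite subset of $X$ which forces $\phi$.
\end{lemma}

\begin{proof}
For $d=0$ take $\{x_0\}$. Let $d\ge1$, and let $\Phi\ge0$ be the supremum of all $\phi$ for which the conclusion holds at $x_0$. Suppose that $\Phi<d/2$, and choose $\xi>0$ with $\Phi+3\xi+g(2\xi)<d/2$.

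An open neighbourhood of $x_0$ contains a point $x'\ne x_0$ of $X^{(d-1)}$. Choose $S\subseteq X$ near $x_0$ which forces $\Phi-\xi$, and, by induction, $S'\subseteq X$ near $x'$ which forces $\frac{d-1}2-\xi$. We take them inside the given neighbourhood and so short that $\eta\le\xi$ for large $T$. If $F(S\cup S')\le\Phi+\xi$ for a family with large $T$, then Lemma \ref{lem1} a) gives
\[
\tfrac{d-1}2-\xi\le\Phi+\xi-\tfrac12+\xi+g(2\xi),
\]
which is false. So $S\cup S'$ forces $\Phi+\xi$, contrary to the definition of $\Phi$.
\end{proof}

It remains to describe the examples. Let $\sigma=(\sigma_1,\sigma_2,\ldots)$ be a sequence of binary digits which is not eventually constant. Write $n-1=\sum_{k\ge1}a_k2^{k-1}$ in base $2$, and let $x_n$ be the number whose $k$-th binary digit is $a_k+\sigma_k \bmod 2$. This is the digitally shifted van der Corput sequence $\omega_\sigma$. We extend $D_n$ to $\RR$ with period $1$.

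\begin{lemma}\label{lem7}
Let $x=\sum_{i=1}^j\pm2^{-k_i}$ with $1\le k_1<\dots<k_j\le L$. There are numbers $\gamma_k\in[-\frac12,\frac12]$, independent of $\sigma$, such that for $\omega_\sigma$ and all $n\ge0$
\[
\Big|D_n(x)-\sum_{k=1}^L\gamma_k(-1)^{\sigma_k}\Big|\le\frac j2 .
\]
In particular $\Omega_N(x)\le j$ for all $N$. If $n\le2^L$ and $|x'-x|\le2^{-L}$, then $|D_n(x')-D_n(x)|\le1$.
\end{lemma}

\begin{proof}
The dyadic interval $I$ with digits $b_1,\dots,b_k$ contains $x_n$ exactly when $n-1\equiv r \pmod{2^k}$, where $r=\sum_{i\le k}((b_i+\sigma_i)\bmod2)\,2^{i-1}$. So $\#\{i\le n\mid x_i\in I\}-n2^{-k}$ lies between $-r2^{-k}$ and $1-(r+1)2^{-k}$. It therefore differs by less than $\frac12$ from
\begin{equation}\label{mu}
\mu(I):=\tfrac12-(r+\tfrac12)2^{-k}=\sum_{i=1}^k2^{i-k-2}(-1)^{b_i+\sigma_i}.
\end{equation}
Consecutive partial sums of $x$ are, modulo $1$, the endpoints of a dyadic interval of length $2^{-k_i}$. Adding the $j$ estimates with the appropriate signs proves the first assertion. The last one holds because a dyadic interval of length $2^{-L}$ contains exactly one of $x_1,\dots,x_{2^L}$.
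\end{proof}

Let $V(L,j)$ be the set of those sums in Lemma \ref{lem7} with $k_1\ge2$ and $k_{i+1}\ge k_i+2$. Signed binary expansions without adjacent nonzero digits are unique \cite{Reit}. So $V(L,j)$ consists of
\begin{equation}\label{V}
|V(L,j)|=2^j\binom{L-j}{j}
\end{equation}
multiples of $2^{-L}$, all of them in $(-\frac13,\frac13)$.

\section{Proofs of the Theorems}\label{sec3}

We begin by attaching admissible families to $x_1,\dots,x_N$. Put $T:=N+1$, $W:=w+1$ and
\[
\bar D(x):=\frac1T\sum_{n=0}^ND_n(x),\qquad U(x):=\max_{n\le N}D_n(x)-\bar D(x),\qquad U'(x):=\Omega_N(x)-U(x).
\]
Reversing the order of $x_1,\dots,x_N$ replaces $D_n$ by $D_N-D_{N-n}$. This preserves $\Omega_N$ and exchanges $U$ and $U'$. If $\Omega_N(x)\le w$, then $U(x)\le w/2$ or $U'(x)\le w/2$.

Let $E$ be a finite set of points with $\Omega_N\le w$, contained in an interval of length $\delta\le1$. For any point $a$ of that interval, the functions
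\begin{equation}\label{u}
u_x(t):=D_{\lfloor t\rfloor}(x)-\bar D(x)+\big(\tfrac12-\{t\}\big)(x-a)\qquad(x\in E)
\end{equation}
have mean zero and form an admissible family; take $y_n$ slightly to the right of $x_n$. Clearly
\begin{equation}\label{FU}
F(E)\le\max_{x\in E}\,\sup_t u_x(t)\le\max_{x\in E}U(x)+\delta/2 .
\end{equation}

Cut $[0,1]$ into $\lceil\beta\rceil$ equal intervals and apply Lemma \ref{lem3} to both orders of the points. With $\beta,z,\tau$ as in that lemma, we see that a set of points with $\Omega_N\le w$ and mutual distances at least $1/T$ has at most
\begin{equation}\label{main}
C\beta^3(w+1)\,z^{-w}\,T^{\tau}
\end{equation}
elements, where $C$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $\eps>0$. For small $c$ we may use \eqref{main} with $z=c\log2$, so that $\tau=(2+\eps)c$. Let $c'>c$. A point with $\liminf\Omega_N(x)/\log N\le2c$ satisfies $\Omega_N(x)\le2c'\log N$ for infinitely many powers $N$ of $2$, because $\Omega_N$ increases with $N$. By \eqref{main}, the set where this inequality holds for a given $N$ can be covered by $N^{2c'\log(1/z)+\tau+o(1)}$ intervals of length $2/N$. Summing over the powers of $2$ and letting $c'\to c$, we bound the dimension by
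\[
2c\log\frac1z+\tau=2c\log\frac{e}{c\log2}+\eps c .
\]

For the lower bound fix $j\ge1$ and $L\ge2j$, and let
\[
K:=\Big\{\sum_{i\ge0}2^{-iL}v_i\ \Big|\ v_i\in V(L,j)\Big\}\subseteq[-\tfrac13,\tfrac13].
\]
This is a self-similar set made of $|V(L,j)|$ disjoint copies with ratio $2^{-L}$. Let $\nu$ be the measure on $K$ for which the $v_i$ are independent and uniform. By the mass distribution principle, every set of full $\nu$-measure has dimension at least $\log|V(L,j)|/(L\log2)$.

Let the $\sigma_k$ be independent uniform digits, and fix $x\in K$. Apply Lemma \ref{lem7} to the sum of the first $i$ terms of $x$. By Hoeffding's inequality and the Borel--Cantelli lemma, the sum $\sum_{k\le iL}\gamma_k(-1)^{\sigma_k}$ is almost surely $o(i)$. So almost surely $|D_n(x)|\le ij/2+o(i)$ for all $n\le2^{iL}$, and hence
\[
\limsup_{n\to\infty}\frac{|D_n(x)|}{\log n}\le\frac{j}{2L\log2}.
\]
By Fubini's theorem, for almost every $\sigma$ this holds for all pairs $(L,j)$ and for $\nu$-almost all $x$. Put $p:=2c\log2$ and $j:=\lfloor pL\rfloor$, and let $L\to\infty$. From \eqref{V} and Stirling's formula we get
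\[
s(c)\ge\frac{p\log(2e/p)+O(p^2)}{\log2}=2c\log\frac e{c\log2}+O(c^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
All three lower bounds follow from Lemma \ref{lem7} and \eqref{V}, with $j=\lfloor w\rfloor$ and $L=\lfloor\log_2(N/(300(w+1)))\rfloor$.

For the upper bound in c), use \eqref{main} with $z=w/(2\log_2N)$. Then $\beta\to\infty$, $\beta^3(w+1)=e^{o(w)}$ and $T^\tau=e^{(1+\eps/2+o(1))w}$, and $\eps$ is arbitrary.

For a), cut $[0,1]$ into intervals of length at most $\delta$, where $w+\delta<\lfloor w\rfloor+1$. Then apply \eqref{FU} and Lemma \ref{lem4} to both orders of the points.

We turn to b). Fix $\eps$ and $m$, take $\xi$ and $R$ from Lemma \ref{lem5} b) with $j=w-1$, and let $\delta:=\min(\xi,\frac14)$. Let $E$ be a set as in the definition of $M_N(w)$. As in a), only $O((\log N)^{w-1})$ points of $E$ have $U'\le\frac w2-\frac\delta8$. After discarding them we have
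\[
U(x)\le\Phi:=\tfrac w2+\tfrac\delta8\qquad(x\in E).
\]

Let $E'\neq\emptyset$ be the part of $E$ in a subinterval of $[\delta,1-\delta]$ of length $\delta/8$. Put $v_n:=\max_{x\in E'}(D_n(x)-\bar D(x))$, so that $v_n\le\Phi$. Unless $\min E'\le x_n<\max E'$, the increments $D_n(x)-D_{n-1}(x)$, $x\in E'$, are all at least $\delta$ or all at most $-\delta$, and so $|v_n-v_{n-1}|\ge\delta$. There are at most $N\delta/8+2w$ exceptional $n$. Hence for large $N$
\[
\sum_{n=0}^N(\Phi-v_n)\ge\frac12\sum_{n=1}^N|v_n-v_{n-1}|\ge\frac{\delta T}4 ,
\]
and $F(E')\le\Phi-\frac\delta4+\frac\delta{16}=\frac w2-\frac{\delta}{16}$. By Lemma \ref{lem4}, the interval $[\delta,1-\delta]$ contains only $O((\log N)^{w-1})$ points of $E$.

On $E\cap[300W/T,\delta]$ use the family \eqref{u} with $a=0$, and add the point $0$ with the constant function $u_0:=\frac w2+\delta$. The enlarged family is admissible and its index set is separated. By \eqref{FU}, $u_0$ dominates all its other members. So Lemma \ref{lem5} b) applies with $H=\{0\}$, $x_0=0$ and $\ell=\delta2^{-mi}$, for all $i\ge0$ such that $L_i:=\log_2(T\delta)-mi$ exceeds a constant. These ranges cover all but $O(1)$ points of $E\cap[0,\delta]$. Therefore
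\begin{align*}
|E\cap[0,\delta]|&\le O(1)+(m+1)(1+2\eps)\sum_i\frac{(2L_i)^{w-1}}{(w-1)!}\\
&\le\frac{m+1}{2m}\,(1+2\eps+o(1))\,\frac{(2\log_2N)^w}{w!}.
\end{align*}
The same bound holds on $[1-\delta,1]$, with $a=1$ and $H=\{1\}$. Adding the two bounds and letting $m\to\infty$ and $\eps\to0$ proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Let $d\ge1$ and $X(w)^{(d)}\neq\emptyset$. A countable dense subset of $X(w)$ has the same derived sets. By a diagonal argument there is an infinite set of values of $N$ along which each point of this subset satisfies either $U\le w/2$ eventually, or $U'\le w/2$ eventually. The derived set of a union of two sets is the union of their derived sets. So one of these two classes, call it $X$, has $X^{(d)}\ne\emptyset$.

Let $\phi<d/2$ and $0<\delta\le1$. By Lemma \ref{lem6}, some finite set $E\subseteq X$ of diameter at most $\delta$ forces $\phi$. Use the family \eqref{u} for a large $N$ from our set, reversing the order of the points if necessary. Then \eqref{FU} gives $\phi\le(w+\delta)/2$. Hence $d\le w$.

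For the converse, let $\sigma$ contain every finite word infinitely often, as almost every $\sigma$ does. Given $q\in\NN$, choose an infinite set $\mathcal K$ of integers $k\ge q$, with mutual distances at least $q$, such that
\[
\sigma_{k-q+1}=\dots=\sigma_{k-1}=0,\qquad\sigma_k=1 .
\]
Let $Y$ be the set of sums of at most $d$ distinct numbers $2^{-k}$, $k\in\mathcal K$. Then $0\in Y^{(d)}$, and $Y\subseteq X(d)$ for the sequence $\omega_\sigma$ by Lemma \ref{lem7}. Each dyadic interval $I$ used for a point of $Y$ in the proof of that lemma has its last $q$ digits equal to zero, so \eqref{mu} gives $|\mu(I)|\le2^{-q}$. Thus $|D_n(x)|\le d/2+d\,2^{-q}$ for all $x\in Y$ and all $n$. If $d<2\kappa$ and $q$ is large, then $Y\subseteq S(\kappa)$.
\end{proof}

\end{document}
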